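\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Steep waves from arbitrarily small smooth data for the two-dimensional water wave equations with vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study periodic gravity waves on a two-dimensional ideal fluid over a flat bottom, without forcing or surface tension. For every depth, every $s$ and every angle $\beta<30^\circ$, we construct smooth initial conditions of size $\epsilon$ in $C^s$ whose free surface reaches the inclination $\beta$ before time $\epsilon^{-1-\kappa}$, unless the solution becomes singular first. Here $\epsilon$ and $\kappa$ are arbitrarily small. Thus no smallness assumption on the data, however many derivatives it involves, guarantees a global solution of small slope. The data consist of a weak shear, a weak submerged vortex and one Fourier mode.
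\end{abstract}

\section{Introduction}

Let an ideal fluid occupy the region $\Omega(t)=\{(x,y)\in\T\times\R:-h<y<\eta(x,t)\}$, where $\T=\R/2\pi\mathbb{Z}$ and $h>0$. We say that $(\eta,u,p)$ is a smooth solution of the water wave equations if these functions are $C^\infty$ up to the boundary, $\eta>-h$, and
\begin{equation}\label{WW}
\begin{aligned}
&\partial_tu+u\cdot\nabla u+\nabla p=-(0,1),\qquad \operatorname{div}u=0&&\text{in }\Omega(t),\\
&\partial_t\eta=u\cdot\nu,\qquad p=0&&\text{on }\{y=\eta\},\\
&u_2=0&&\text{on }\{y=-h\},
\end{aligned}
\end{equation}
with $\nu=(-\eta_x,1)$. The vorticity $\omega=\partial_xu_2-\partial_yu_1$ is transported by $u$. Smooth data satisfying the Taylor condition, $\partial_yp<0$ on the surface, give a smooth solution for a short time, and smooth solutions are unique as long as this condition holds (see \cite{Lindblad}, \cite{CS07}, \cite{CS10} and \cite{CL}).

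For irrotational flows, small data are known to stay small for a long time. On the line and in infinite depth, small localized data give almost global \cite{Wu} and in fact global solutions \cite{IP}, \cite{AD}. Without localization, data of size $\epsilon$ remain small up to time $\epsilon^{-2}$ in finite depth \cite{HIT}, and up to time $\epsilon^{-3}$ for periodic waves in infinite depth \cite{BFP}. The time $\epsilon^{-2}$ is also reached when the vorticity is constant \cite{IT}. For general vorticity, energy estimates give a time of order $\epsilon^{-1}$ (see \cite{CL}, and \cite{GP} for a longer time in three dimensions when the vorticity is much smaller than $\epsilon$).

In the opposite direction, a graph can overturn \cite{CCFGL} and the surface can touch itself \cite{CCFGG}, \cite{CS14}, but these solutions start far from rest. Growth of the vorticity gradient with a free boundary and surface tension was proved in \cite{HLY}. The result closest to ours is due to Langella, Maspero, Murgante and Terracina \cite{LMMT}, who build on \cite{MM}. In infinite depth, for a constant vorticity whose square is a nonzero rational, they construct small periodic solutions whose high Sobolev norms become arbitrarily large. During that growth the low norms, and in particular the slope, remain small, and the later behaviour is left there as an open problem.

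These results leave open whether still water is stable in the following weak sense: do smooth data that are small enough, in a norm as strong as we like, always produce a global solution of small slope? We show that for \eqref{WW} the answer is no.

\subsection{Main results}

\begin{theorem}[Steepening of small waves]\label{main}
Given $h>0$, a natural number $s$, $\beta\in(0,\frac\pi6)$ and $\kappa>0$, for every small enough $\epsilon>0$ there are smooth initial conditions with
$$\|\eta_0\|_{C^s}+\|u_0\|_{C^s}\le\epsilon$$
and a time $0<t_0\le\epsilon^{-1-\kappa}$ with the following properties. On $[0,t_0)$ the solution of \eqref{WW} is smooth and satisfies the Taylor condition and $\|\eta\|_{L^\infty}\le\epsilon$. Either it has no smooth extension to $[0,t_0]$, or
$$\|\partial_x\eta(\cdot,t_0)\|_{L^\infty}=\tan\beta .$$
\end{theorem}

\begin{theorem}[Instability of still water]\label{second}
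Given $h>0$, a natural number $s$ and $\epsilon>0$, there are smooth initial conditions with $\|\eta_0\|_{C^s}+\|u_0\|_{C^s}\le\epsilon$ for which \eqref{WW} has no smooth solution on $[0,\infty)$ with $|\partial_x\eta|\le\frac12$.
\end{theorem}

\begin{remark}
The time in Theorem \ref{main} matches the one given by energy estimates, up to the factor $\epsilon^{-\kappa}$. In the second alternative, interpolation gives $\|\partial_x^2\eta(\cdot,t_0)\|_{L^\infty}\ge\tan^2\beta/(2\epsilon)$. The bound $30^\circ$ happens to be the inclination at the crest of the highest Stokes wave. In our proof it comes from the condition $2\sin\beta<1$.
\end{remark}

\begin{remark}
We do not decide which alternative occurs, so we do not prove that a singularity forms. The proof uses both the periodicity and the non-constant vorticity.
\end{remark}

\subsection{Strategy of the proof}

Our setting resembles that in the work of C\'ordoba and Mart\'inez-Zoroa \cite{CMZ} on ill-posedness for the generalized SQG equation, from which we take the notion of a pseudo-solution. They place an oscillation of high frequency on a smooth background, part of which is located far away and is tuned to prescribe the velocity felt by the oscillation. The oscillation then obeys a one-dimensional equation with a transport term and a dispersive term of order less than one. The true solution is compared, in norms based on $L^2$, with a \emph{pseudo-solution}, that is, a solution up to a small source term.

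Short gravity waves on a surface current $W$ obey a model of the same kind,
\begin{equation}\label{model}
\partial_tw+W\partial_xw+i|D|^{1/2}w\approx0 .
\end{equation}
In \cite{CMZ} the transport is made rigid, and wave packets gather because their speed depends on their frequency. We make the transport convergent, $W\approx-\lambda\sin x$, by means of a radial vortex near the bottom which a weak shear holds in place. Since the speed of a packet decreases with its frequency, packets of frequency much larger than $\lambda^{-2}$ gather at $x=0$ and are compressed there. This effect of currents on waves is classical in oceanography \cite{LHS}.

The model \eqref{model} fails long before the waves are steep, so we leave the oscillation out of the pseudo-solution. Instead we follow two integrals of the difference between the solution and the pseudo-solution: its energy and a weighted horizontal momentum. Assuming only that the inclination is at most $\beta$, we prove two facts.
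\begin{itemize}
\item The current amplifies the momentum by the factor $e^{\lambda t}$, with errors controlled by the energy.
\item If $\beta<\frac\pi6$, the energy grows at most like $e^{(1-a)\lambda t}$ for some $a>0$.
\end{itemize}
A travelling wave of high frequency has much more momentum than energy, so the errors never catch up. On the other hand, the momentum of a wave of bounded slope is bounded in terms of its energy. This gives a contradiction.

Momentum multipliers for water waves were used, to prove decay, in \cite{Alazard} and \cite{AIT}, and the virial identity that we need goes back to \cite{BO}. A convergent transport term is also the source of growth in \cite{MM} and \cite{LMMT}.

\subsection{Outline of the paper}

Section 2 fixes the parameters and the initial conditions and collects some estimates for harmonic functions. Section 3 shows that the vortex stays in place and describes the current it creates. In Section 4 we construct the pseudo-solution and prove the two facts above. The theorems are proved in Section 5.

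\section{Preliminaries and notation}

\subsection{The parameters}

We first work with a large depth $h$. The general case will follow by scaling. Fix $s$ and $\beta$, let $a=(1-2\sin\beta)/5$, and fix integers
$$\ell\ge200,\qquad q\ge\max(4s+6,2/a),\qquad M=10\ell(q+3)+4 .$$
The remaining parameters are functions of $h$:
$$\delta=e^{-h},\qquad r=\delta^8,\qquad\lambda=\delta^\ell,\qquad\Gamma=\frac{\pi\sinh h}{\sinh1}\,\lambda,\qquad n=\lfloor\delta^{-1/10}\rfloor,$$
$$A=\lambda^q,\qquad N=\lceil\lambda^{-4}\rceil,\qquad t_*=\lambda^{-1}\log A^{-2}.$$
Here $r$ and $\Gamma$ will be the radius and the circulation of the vortex, and $A$ and $N$ the amplitude and the frequency of the wave. Note that $\Gamma\simeq\lambda/\delta$ and $\lambda t_*\simeq h$.

The constants $C$, and those implicit in $\lesssim$, $\simeq$ and $O(\cdot)$, do not depend on $h$ or $t$, and $h$ is always taken large enough. We write $z=(x,y)$ and $\nabla^\perp=(-\partial_y,\partial_x)$. For a function of mean zero on $\T$, $\partial_x^{-1}$ denotes its primitive of mean zero.

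\subsection{Harmonic functions below a graph}

Let $\eta$ be smooth, with $|\eta_x|\le\tan\beta$ and $|\eta|\lesssim\lambda$. Let $\phi$ be periodic, harmonic in $\Omega=\{-h<y<\eta\}$ and smooth up to the boundary, with $\phi_y=0$ on the bottom. We set $K=\frac12\iint_\Omega|\nabla\phi|^2$ and, on the surface,
$$\psi=\phi(x,\eta(x)),\qquad G\psi=\nu\cdot\nabla\phi,\qquad\cN=\tfrac12|\nabla\phi|^2-\phi_yG\psi .$$
For $w:\T\to\R^2$ we define
\begin{equation}\label{Q}
\cQ(w)=\int_\T\Big((w\cdot\nabla\phi)G\psi-\tfrac12|\nabla\phi|^2\,w\cdot\nu\Big)dx=\int_\T\big(w_1\psi_xG\psi-(w\cdot\nu)\cN\big)dx .
\end{equation}

\begin{lemma}\label{harm}
For smooth $f:\T\to\R$ and $w:\T\to\R^2$, and any $j\ge0$:
\begin{itemize}
\item[(a)] $\|\nabla\phi\|_{C^j(\{y\le2-h\})}\lesssim\delta\sqrt K$;
\item[(b)] $|\int fG\psi|+|\int f\psi_x|\lesssim\|f_x\|_{L^2}\sqrt K$;
\item[(c)] $|\cQ(w)|\lesssim\|w\|_{C^1}K$ and $|\int f\cN|\le(\|f_x\|_{L^\infty}+C\|f\|_{L^\infty})K$;
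\item[(d)] $|\cQ(\sin x,-\eta\cos x)|\le(2\sin\beta+C\delta)K$.
\end{itemize}
\end{lemma}

\begin{proof}
For $y<-\frac12$ we have $\phi=\sum c_ke^{ikx}\cosh k(y+h)$, with $\sum|k|\,|c_k|^2e^{|k|(2h-1)}\lesssim K$. This gives (a).

Let $\chi(y)\in[0,1]$ be smooth, equal to $1$ for $y\ge-\frac12$ and to $0$ for $y\le-1$. In (b) we may assume that $f$ has mean zero. Up to sign, the two integrals equal $\iint\nabla(\chi f)\cdot\nabla\phi$ and $\iint\nabla^\perp(\chi f)\cdot\nabla\phi$, and (b) follows.

For any Lipschitz extension of $w$ from the surface to $\Omega$, the divergence theorem gives
\begin{equation}\label{rellich}
\cQ(w)=\iint_\Omega\Big(\tfrac12(\partial_xw_1-\partial_yw_2)(\phi_x^2-\phi_y^2)+(\partial_xw_2+\partial_yw_1)\phi_x\phi_y\Big)-\frac12\int_{y=-h}w_2\phi_x^2 .
\end{equation}
In particular, $|\cQ(0,w_2)|\le K\sup|\nabla w_2|$ if the extension vanishes on the bottom. We obtain (c) from the extension $\chi(y)w(x)$, since $\int f\cN=-\cQ(0,f)$.

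For (d) we write
$$(\sin x,-\eta\cos x)=(\sin x\cosh\eta,\cos x\sinh\eta)-2(0,\eta\cos x)+O_{C^1}(\lambda).$$
The field $(\sin x\cosh y,\cos x\sinh y)$ satisfies the Cauchy--Riemann equations. It therefore contributes only the last term of \eqref{rellich}, which is $O(e^h\delta^2K)=O(\delta K)$ by (a). We extend $\eta\cos x$ as
$$w_2=\chi(y)\cos x\,\big(\eta(x)\cos^2\beta+\max(y,-\|\eta\|_{L^\infty})\sin^2\beta\big).$$
Then $|\nabla w_2|\le(\tan^2\beta\cos^4\beta+\sin^4\beta)^{1/2}+C\lambda=\sin\beta+C\lambda$, which proves (d).
\end{proof}

Part (d) is a weighted form of Friedrichs' inequality for conjugate harmonic functions, with a constant like that of Horgan and Payne \cite{HP}.

\subsection{The velocity and the initial conditions}

Let $c=(\frac\pi2,1-h)$ and let $D$ be the disc of centre $c$ and radius $\frac12$. For $z'\in D$ and $-h\le y\le1$ we use the Green function
\begin{equation}\label{green}
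\cG(z,z')=\frac{(y'-y)_+}{2\pi}+\frac1\pi\sum_{k\ge1}\frac{\sinh(ky_>)\sinh k(y_<+h)}{k\sinh kh}\cos k(x-x'),
\end{equation}
where $y_>=\max(y,y')$ and $y_<=\min(y,y')$. It vanishes on $y=0$ and is independent of $x$ on $y=-h$. On $D\times D$,
$$\cG=\frac1{2\pi}\log|z-z'|+R(z,z')+\frac{y'-y}{4\pi},$$
where
\begin{align*}
R={}&\frac1{4\pi}\log\frac{2\cosh(y-y')-2\cos(x-x')}{|z-z'|^2}\\
&+\sum_{k\ge1}\Big(\frac{\cosh k(y+y'+h)}{\sinh kh}-(\coth kh-1)\cosh k(y-y')\Big)\frac{\cos k(x-x')}{2\pi k}.
\end{align*}
The function $R$ is symmetric, it depends on $x,x'$ only through $|x-x'|$, and each of its derivatives is bounded uniformly in $h$.

Let $b(y)=\frac12\omega_0y^2-\frac{\Gamma y}{4\pi}$. Since $\partial_xR(c,c)=0$, we can choose the constant $\omega_0=O(\Gamma/h)$ so that
\begin{equation}\label{equil}
\Gamma\,\nabla_zR(c,c)+\nabla b(c)=0 .
\end{equation}
This says that a point vortex at $c$ is at rest. Given $\sigma\ge0$ supported in $D$ with $\int\sigma=\Gamma$, we define
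$$\Psi_c=\tfrac12\omega_0y^2+\int\cG(z,z')\sigma(z')\,dz',\qquad u_c=\nabla^\perp\Psi_c .$$

Fix a smooth, radial, non-increasing function $\varpi\ge0$ of integral one, supported in the unit disc. Our initial conditions are
\begin{equation}\label{data}
\eta_0=A\cos Nx,\qquad u_0=u_c+\nabla\Big(\frac A{\sqrt N}\,\frac{\cosh N(y+h)}{\cosh Nh}\sin Nx\Big),
\end{equation}
where $u_c$ corresponds to $\sigma_0=\Gamma r^{-2}\varpi((z-c)/r)$. They satisfy
\begin{equation}\label{size}
\|\eta_0\|_{C^s}+\|u_0\|_{C^s}\lesssim\Gamma r^{-s-2}+AN^{s+1/2}\lesssim\delta^{\ell-8s-17}.
\end{equation}

For a smooth solution with these data, $\eta$ has mean zero and $\sigma=\omega-\omega_0$ is transported by $u$. Suppose that $\sigma(t)$ is supported in $D$ and $|\eta|<1$, and define $u_c(t)$ from $\sigma(t)$. The circulation of $u_c$ along the bottom is the constant $2\pi\omega_0h+\Gamma$, and that of $u$ is conserved. Hence
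$$u=u_c+\nabla\varphi,$$
where $\varphi$ is periodic and harmonic, with $\varphi_y=0$ on the bottom.

Throughout Sections 3 and 4 we consider a smooth solution with data \eqref{data} on an interval $[0,t_1]$, $t_1\le t_*$, and we assume that on this interval
\begin{equation}\label{boot}
|\eta_x|\le\tan\beta,\qquad\operatorname{supp}\sigma\subset\{|z-c|\le\rho\},\qquad\|\eta\|_{L^2}+\|\nabla\varphi\|_{L^2}\le\lambda^{3/2}.
\end{equation}
Here $\rho<\frac12$ is a small absolute constant, fixed in the next proof. By interpolation, \eqref{boot} implies $|\eta|\lesssim\lambda$, so Lemma \ref{harm} applies.

\section{Bounds for the velocity of the vortex}

We need to confine the vortex for much longer than the time $\Gamma^{-1}|\log r|$ given by Gronwall's inequality. We combine an energy and rearrangement argument, of a kind used for instance in \cite{Meyer}, with the cutoff method of \cite{MP} and \cite{ISG}.

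\begin{lemma}\label{vortex}
For $t\in[0,t_1]$ we have $\int|z-c|^2\sigma\lesssim\Gamma r^2$ and $\operatorname{supp}\sigma\subset\{|z-c|\le\rho/2\}$.
\end{lemma}

\begin{proof}
In this proof we divide $\sigma$, $b$, $\Psi_c$ and the velocities by $\Gamma$, and we use the time $\tau=\Gamma t$. Then $\tau\le Ch/\delta\le r^{-1/4}$, $\int\sigma=1$ and $\sigma\lesssim r^{-2}$. In $D$ we have $|u_c|\lesssim r^{-1}$ and, by Lemma \ref{harm}(a), $|u-u_c|\le r^4$.

Let $\xi=\int z\sigma$ and $I=\int|z-\xi|^2\sigma$. The logarithmic kernel does not move the centre of mass, so
\begin{equation}\label{centre}
\frac{d\xi}{d\tau}=\iint\nabla_z^\perp R\,\sigma\sigma+\int\nabla^\perp b\,\sigma+O(r^4).
\end{equation}
Since $\partial_xR$ is antisymmetric in $(z,z')$, it follows that $|\xi_2-c_2|\lesssim r^3$. The energy
$$\frac1{4\pi}\iint\log|z-z'|\,\sigma\sigma+\frac12\iint R\,\sigma\sigma+\int b\sigma$$
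has derivative $\int\sigma(u-u_c)\cdot\nabla\Psi_c=O(r^3)$. Its last two terms add up to $\frac12R(\xi,\xi)+b(\xi_2)+O(I)$, and $R(\xi,\xi)$ depends only on $\xi_2$. Therefore
$$\iint\log\frac{|z-z'|}{2r}\,\sigma\sigma\le\iint\log\frac{|z-z'|}{2r}\,\sigma_0\sigma_0+C(I+r^2).$$
We split the kernel as $\log_+\frac{|z-z'|}{2r}-\log_+\frac{2r}{|z-z'|}$. The first part vanishes when $z,z'\in\operatorname{supp}\sigma_0$. Since $\sigma$ is a rearrangement of the radially non-increasing function $\sigma_0$, Riesz's inequality \cite[Theorem 3.7]{LL} gives $\iint\log_+\frac{2r}{|z-z'|}\sigma\sigma\le\iint\log_+\frac{2r}{|z-z'|}\sigma_0\sigma_0$. Thus
$$\iint\log_+\frac{|z-z'|}{2r}\,\sigma\sigma\le C(I+r^2),$$
with $C$ independent of $\rho$. Now $2I=\iint|z-z'|^2\sigma\sigma$, and $d^2\le16r^2+\frac{4\rho^2}{\log2}\log_+\frac d{2r}$ for $0<d\le2\rho$. If $\rho$ is small we conclude that $I\lesssim r^2$. By \eqref{equil} and horizontal translation invariance, the right side of \eqref{centre} is then $O(r^2)$. So $|\xi-c|\lesssim r$, which proves the first claim.

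For the support, let
$$\Psi_*(z)=\frac1{2\pi}\log|z-c|+R(z,c)-R(c,c)+b(y)-b(c_2),\qquad u_*=\nabla^\perp\Psi_*,\qquad\varrho=e^{2\pi\Psi_*}.$$
Then $u_*\cdot\nabla\varrho=0$. If $\rho$ is small, $0.9\le\varrho/|z-c|\le1.1$ for $|z-c|\le\rho$. This fixes $\rho$. With $k(z)=z^\perp/(2\pi|z|^2)$, the first claim gives
\begin{equation}\label{diffu}
u(z)-u_*(z)=\int\big(k(z-z')-k(z-c)\big)\sigma(z')\,dz'+O(r).
\end{equation}
Let $w\in[0,1]$ be a smooth function of $\varrho$ which vanishes for $|z-c|\le\rho/8$ and equals $1$ for $|z-c|\ge\rho/4$. Then $\mu=\int w\sigma$ satisfies $\mu(0)=0$ and $\mu'=\int\sigma\nabla w\cdot(u-u_*)$.

The set $F=\{|z-c|\ge\rho/16\}$ carries mass $O(r^2)$. For $z'\notin F$ and $z\in\operatorname{supp}\nabla w$, the kernel in \eqref{diffu} is $O(|z'-c|)$. These points and the term $O(r)$ contribute $O(r^3)$ to $\mu'$. The points $z'\in F$ contribute $O(r^4)$, as we see by symmetrizing over $F\times F$ and using $|(\nabla w(z)-\nabla w(z'))\cdot k(z-z')|\lesssim1$. Hence $\mu\lesssim r^{11/4}$.

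For $\rho/3\le|z-c|\le\rho$ we split \eqref{diffu} at $|z'-c|=\rho/4$ and obtain
$$|u-u_*|\lesssim r+(\mu\|\sigma\|_{L^\infty})^{1/2}\lesssim r^{3/8}.$$
While a particle is in this annulus, its value of $\varrho$ changes by $O(r^{1/8})$. It therefore cannot travel from $|z-c|=\rho/3$ to $|z-c|=\rho/2$.
\end{proof}

For $|y|\le1$ we have $\nabla_z^\perp\cG=\nabla_z\cG^*$, where
$$\cG^*(z,z')=-\frac1\pi\sum_{k\ge1}\frac{\cosh(ky)\sinh k(y'+h)}{k\sinh kh}\sin k(x-x').$$
In this strip, then, $u_c=(-\omega_0y,0)+\nabla\Phi$ with $\Phi=\int\cG^*\sigma\,dz'$. The transport equation for $\sigma$ gives
\begin{equation}\label{defD}
\partial_t\Phi=\cD u,\qquad\text{where}\quad\cD v(z):=\int\sigma(z')\,v(z')\cdot\nabla_{z'}\cG^*(z,z')\,dz' .
\end{equation}

\begin{lemma}\label{current}
For each $j$, the following bounds hold in $C^j(\{|y|\le1\})$:
$$\Psi_c=\tfrac12\omega_0y^2+\lambda\sin x\sinh y+O(\delta\lambda),$$
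$$\|\cD v\|\lesssim\lambda\|v\|_{L^\infty(D)},\qquad\|(\partial_t\cD)v\|\lesssim\lambda^{7/4}\|v\|_{C^1(D)},$$
$$\|\partial_t\Psi_c\|+\|\cD u_c\|\lesssim\lambda^{7/4},\qquad\|\partial_t(\cD u_c)\|\lesssim\lambda^{11/4}.$$
\end{lemma}

\begin{proof}
For $|y|\le1$ and $z'\in D$, all derivatives of $\cG$ and $\cG^*$ are $O(\delta)$, and the modes $k\ge2$ contribute $O(\delta^2)$. The mode $k=1$ of $\Gamma\cG(z,c)$ is $\lambda\sin x\sinh y$. The first bound now follows from Lemma \ref{vortex}.

In $D$ we have $|u|+|u_c|\lesssim\Gamma/r\lesssim\lambda^{3/4}$. Together with $\partial_t\sigma=-\operatorname{div}(\sigma u)$, this gives all the other bounds except the last one. For that one we write
$$\partial_t(\cD u_c)=\int\sigma\,(\partial_t+u\cdot\nabla_{z'})(u_c\cdot\nabla_{z'}\cG^*)\,dz' .$$
We have $\|\sigma\|_{L^2}\lesssim\Gamma/r$. The Calder\'on--Zygmund inequality gives $\|u_c\|_{H^1(D)}\lesssim\Gamma/r$ and $\|\partial_tu_c\|_{L^2(D)}\lesssim\|\sigma u\|_{L^2}\lesssim(\Gamma/r)^2$. So the integral is $O(\delta(\Gamma/r)^3)=O(\lambda^3\delta^{-26})$, which suffices since $\ell\ge200$.
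\end{proof}

\section{The pseudo-solution and the waves it carries}

\subsection{Construction of the pseudo-solution}

The pseudo-solution describes the smooth response of the surface to the vortex. We build it from the \emph{true} vorticity $\sigma(t)$, so that we never have to compare two vortices.

Let $\Pi$ be the projection onto the Fourier modes $0<|k|\le n$. The unknown is a pair $Z=(\bar\eta,\bar\psi)$ of real functions in the range of $\Pi$, with the norm
$$\|Z\|_M^2=\sum_k|k|^{2M}\big(|\bar\eta_k|^2+k\tanh(kh)|\bar\psi_k|^2\big).$$
Let $\bar\phi=\sum\bar\psi_ke^{ikx}\frac{\cosh k(y+h)}{\cosh kh}$, and let $\bar\theta$ be the function of mean zero in $x$ with $\nabla^\perp\bar\theta=\nabla\bar\phi$. We set
$$\bar\Psi=\Psi_c+\bar\theta,\qquad\bar u=u_c+\nabla\bar\phi,\qquad\bar B=\cD\bar u+\partial_t\bar\phi+\tfrac12|\bar u|^2+y,$$
and we impose the truncated kinematic and Bernoulli conditions
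\begin{equation}\label{galerkin}
\partial_t\bar\eta=\Pi\,\partial_x[\bar\Psi(x,\bar\eta)],\qquad\Pi[\bar B(x,\bar\eta)]=\omega_0\partial_x^{-1}\partial_t\bar\eta,\qquad Z(0)=0 .
\end{equation}
The source terms left by the truncation are
$$F_1=(1-\Pi)\partial_x[\bar\Psi(x,\bar\eta)],\qquad F_0=(1-\Pi)[\bar B(x,\bar\eta)].$$

\begin{lemma}\label{pseudo}
The system \eqref{galerkin} has a solution on $[0,t_1]$, and
$$\|Z\|_M\le\delta^{1/2}\lambda^{3/2},\qquad\|\partial_tZ\|_M+\|\partial_t^2Z\|_M\le\lambda^{4/3},\qquad\|F_1\|_{C^1}+\|\partial_xF_0\|_{L^\infty}\le\lambda^2A .$$
\end{lemma}

\begin{proof}
By continuity it is enough to prove the bounds while $\|Z\|_M\le\lambda^{3/2}$. Each derivative of $\bar\phi$ costs a factor $O(n)$, and $H^M(\T)$ is an algebra. The Taylor series in $y$ therefore gives
$$\|\bar\phi(x,\bar\eta)-\bar\psi\|_{H^M}\lesssim n\lambda^{3/2}\|\bar\psi\|_{H^M},$$
and the same estimate applies to $\bar\theta$, $\nabla\bar\phi$ and $\partial_t\bar\phi$. In particular the map $\partial_t\bar\psi\mapsto\Pi[(\partial_t\bar\phi)(x,\bar\eta)]$ is $\mathrm{Id}+O(n\lambda^{3/2})$, so \eqref{galerkin} is an ordinary differential equation for $Z$.

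Let $G_0$ be the Fourier multiplier $k\tanh kh$ and let $V=-\partial_y\Psi_c(x,0)$. Recall that $\Psi_c(x,0)=0$. By Lemma \ref{current} and the bound $|\nabla\bar\phi|\lesssim\delta\lambda^{3/2}$ in $D$, we have in $H^M$
\begin{align*}
\bar\Psi(x,\bar\eta)&=\partial_x^{-1}G_0\bar\psi+\lambda\bar\eta\sin x+O(\delta\lambda^{5/2}),\\
\tfrac12|\bar u|^2(x,\bar\eta)&=\tfrac12V^2-\lambda\bar\psi_x\sin x+O(n\delta\lambda^{5/2}),\\
\cD\bar u(x,\bar\eta)&=\cD u_c(x,0)+O(\delta\lambda^{5/2}).
\end{align*}
The function $g=\Pi(\frac12V^2+\cD u_c(x,0))$ satisfies $\|g\|_{H^{M+1}}\lesssim\lambda^{7/4}$ and $\|\partial_tg\|_{H^M}\lesssim\lambda^{11/4}$. Hence $\tilde Z=Z+(g,0)$ solves
\begin{equation}\label{linear}
\partial_t\tilde Z=L\tilde Z+O(n^4\delta\lambda^{5/2}),\qquad L=L_0+\omega_0L_1+\lambda L_2,
\end{equation}
where the error is measured in $\|\cdot\|_M$ and
$$L_0Z=(G_0\bar\psi,-\bar\eta),\qquad L_1Z=(0,\partial_x^{-1}G_0\bar\psi),\qquad L_2Z=\Pi\big((\bar\eta\sin x)_x,\ \bar\psi_x\sin x\big).$$

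We claim that $\|e^{tL}\|\lesssim1$ for $0\le t\le t_*$. Both $L_0$ and $L_1$ are skew-adjoint. The operator $L_0$ has an orthonormal eigenbasis indexed by $(k,\pm)$, with eigenvalues $\pm i\sqrt{k\tanh kh}$. In this basis the entries of $L_2$ are $O(n)$, and they vanish unless $|k-k'|=1$. The eigenvalues that they connect differ by at least a constant times $n^{-1/2}$. Dividing each entry by that difference, we find $Y$ with $L_0Y-YL_0=L_2$ and $\|Y\|\lesssim n^{3/2}$. Then
$$(\mathrm{Id}+\lambda Y)L(\mathrm{Id}+\lambda Y)^{-1}=L_0+\omega_0L_1+O(n^4\Gamma\lambda),$$
and the claim follows because $n^4\Gamma\lambda t_*\le1$.

Duhamel's formula in \eqref{linear} now gives $\|Z\|_M\lesssim\lambda^{7/4}+hn^4\delta\lambda^{3/2}$, which implies the first bound. Also $\|\partial_tZ\|_M\lesssim n^{1/2}\lambda^{3/2}$. The vector field of the differential equation has derivative $O(n^4)$ in $Z$ and, by Lemma \ref{current}, derivative $O(n^4\lambda^{7/4})$ in $t$. So $\|\partial_t^2Z\|_M\lesssim n^5\lambda^{3/2}$, and the second bound follows.

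Finally, $\partial_x[\bar\Psi(x,\bar\eta)]$ and $\bar B(x,\bar\eta)$ are $O(1)$ in $H^{M-1}$. Their parts of frequency $|k|>n$ are therefore $O(n^{4-M})=O(\lambda^3A)$ in $C^2$.
\end{proof}

\subsection{The equations for the difference}

Let $\zeta=\eta-\bar\eta$ and $\phi=\varphi-\bar\phi$, so that $u=\bar u+\nabla\phi$. From now on $\psi$, $G\psi$, $\cN$, $K$ and $\cQ$ refer to this $\phi$ in the true domain $\Omega(t)$. The function $\zeta$ has mean zero, $|\zeta|\lesssim\lambda$ and $|\zeta_x|\le\frac34$. We define
$$E=K+\frac12\int_\T\zeta^2,\qquad E_+=E+A^2,$$
and the following functions of $(x,\zeta,t)$:
$$S=\bar\Psi(x,\bar\eta+\zeta)-\bar\Psi(x,\bar\eta),\qquad U=\int_0^\zeta\big(\bar B(x,\bar\eta+\zeta')-\bar B(x,\bar\eta)\big)d\zeta' .$$
Subscripts on $S$ and $U$ denote partial derivatives, while $\partial_x[S]$ is the total derivative. Let $W=\bar u_1(x,\bar\eta)$ be the current on the surface of the pseudo-solution. By Lemmas \ref{current} and \ref{pseudo},
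\begin{equation}\label{coef}
\begin{gathered}
S=-W\zeta+\zeta^2S^\sharp,\qquad U=\tfrac12\zeta^2+\zeta^2U^\sharp,\qquad\|W+\lambda\sin x\|_{C^3}\lesssim\delta\lambda,\\
\|S^\sharp\|_{C^2}\lesssim\Gamma,\qquad\|W_t\|_{C^1}+\|S^\sharp_t\|_{C^1}+\|U^\sharp\|_{C^1}+\|U^\sharp_t\|_{C^0}\lesssim\lambda^{4/3},
\end{gathered}
\end{equation}
with norms taken in $(x,\zeta)$ over $|\zeta|\le1/n$.

Near the surface the vorticity equals $\omega_0$. If $u=\nabla^\perp\Psi$, the Euler equations say there that
$$\partial_t(\Phi+\bar\phi+\phi)+\tfrac12|u|^2+p+y-\omega_0\Psi$$
depends only on $t$. On the surface we have $p=0$, $\partial_x[\Psi(x,\eta)]=\eta_t=G\psi+\bar u\cdot\nu$ and $\psi_t=\phi_t+\phi_y\eta_t$. Using \eqref{defD} and subtracting \eqref{galerkin}, we obtain the exact system
\begin{equation}\label{rel}
\begin{aligned}
\zeta_t&=G\psi+\partial_x[S]+F_1,\\
\psi_t&=-\cN+S_\zeta\psi_x-U_\zeta+\omega_0\partial_x^{-1}\zeta_t+F_2,
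\end{aligned}
\end{equation}
where $F_2=-F_0-(\cD\nabla\phi)(x,\eta)$ up to a function of $t$. By Lemmas \ref{harm}(a), \ref{current} and \ref{pseudo},
\begin{equation}\label{F}
\|F_1\|_{C^1}+\|\partial_xF_2\|_{L^\infty}\lesssim\delta\lambda\sqrt{E_+}.
\end{equation}
Since $\zeta_x$ is bounded, Lemma \ref{harm}(b) also gives, for any function $f(x,\zeta)$,
\begin{equation}\label{cubic}
\Big|\int\zeta^2f(x,\zeta)\,\psi_x\Big|\lesssim\|f\|_{C^1}E .
\end{equation}
There is no such bound for $\int f\zeta\psi_x$, so terms of that form must be tracked exactly.

\subsection{Momentum and energy}

For a smooth function $m(x,t)$ we define the weighted momentum
$$P_m=\int_\T m\Big(\zeta\psi_x-\frac{\omega_0}2\zeta^2\Big)dx .$$

\begin{lemma}\label{momentum}
We have
\begin{align*}
\frac{dP_m}{dt}={}&\int(m_t+Wm_x-W_xm)\zeta\psi_x+\cQ(m,\ m\bar\eta_x-m_x\zeta)+\frac12\int m_x\zeta^2\\
&+O\big(\Gamma(\|m\|_{C^2}+\|m_t\|_{L^\infty})E_+\big).
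\end{align*}
\end{lemma}

\begin{proof}
We insert \eqref{rel} in
$$\frac d{dt}\int m\zeta\psi_x=\int m_t\zeta\psi_x+\int m\psi_x\zeta_t-\int(m\zeta)_x\psi_t .$$
The field $w=(m,\ m\bar\eta_x-m_x\zeta)$ satisfies $w\cdot\nu=-(m\zeta)_x$. By \eqref{Q}, the terms with $G\psi$ and $\cN$ add up to $\cQ(w)$.

In the terms with $S$ the derivative $\zeta_x$ cancels. By \eqref{coef} and \eqref{cubic} they give
$$\int(mS_x-m_x\zeta S_\zeta)\psi_x=\int(Wm_x-W_xm)\zeta\psi_x+O(\Gamma\|m\|_{C^2}E).$$
The term with $U$ is
$$\int(m\zeta)_xU_\zeta=\int\big(m_x(\zeta U_\zeta-U)-mU_x\big)=\frac12\int m_x\zeta^2+O(\lambda^{4/3}\|m\|_{C^1}E).$$
The term with $\omega_0$ equals $\omega_0\int m\zeta\zeta_t$, which is $\frac d{dt}\int\frac{\omega_0}2m\zeta^2+O(\Gamma\|m_t\|_{L^\infty}E)$. The remaining terms are $\int mF_1\psi_x+\int m\zeta\,\partial_xF_2$, and they are $O(\delta\lambda\|m\|_{C^1}E_+)$ by \eqref{F} and Lemma \ref{harm}(b).
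\end{proof}

The condition $\beta<\frac\pi6$, that is $a>0$, enters the estimates through the next lemma.

\begin{lemma}\label{energy}
For $t\in[0,t_1]$ we have $E_+(t)\lesssim A^2e^{(1-a)\lambda t}$.
\end{lemma}

\begin{proof}
Let $H=K+\int U-\int S\psi_x$. We use $\frac{dK}{dt}=\int(\psi_tG\psi+\eta_t\cN)$, the system \eqref{rel} and the skew-symmetry of $\partial_x^{-1}$ to get
\begin{align*}
\frac{dH}{dt}={}&\int\big(\bar\eta_t\cN+U_t-S_t\psi_x\big)+\int F_1\big(\cN+U_\zeta-S_\zeta\psi_x\big)\\
&+\int\big(F_2+\omega_0\partial_x^{-1}F_1\big)\big(G\psi+\partial_x[S]\big).
\end{align*}
By Lemma \ref{harm}(b),(c), Lemma \ref{pseudo}, \eqref{coef}, \eqref{F} and \eqref{cubic},
$$\frac{dH}{dt}=\int W_t\zeta\psi_x+O(\delta\lambda E_+).$$
We subtract Lemma \ref{momentum} with $m=W$, and the terms $\int W_t\zeta\psi_x$ cancel. Then we replace $W$ by $-\lambda\sin x$, drop the terms with $\bar\eta$ using Lemma \ref{harm}(c), and apply Lemma \ref{harm}(d):
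\begin{equation}\label{e1}
\begin{aligned}
\frac d{dt}(H-P_W)&=\lambda\cQ(\sin x,-\eta\cos x)+\frac\lambda2\int\zeta^2\cos x+O(\delta\lambda E_+)\\
&\le\lambda\big(2K\sin\beta+E-K\big)+C\delta\lambda E_+=\lambda(E-5aK)+C\delta\lambda E_+ .
\end{aligned}
\end{equation}

To profit from the term $-5aK$ we use the virial identity
$$\frac d{dt}\int\zeta\psi=2K-\int\zeta\cN-\int\zeta U_\zeta+\int(\zeta S_\zeta-S)\psi_x-\omega_0\int\zeta_t\,\partial_x^{-1}\zeta+\int(F_1\psi+F_2\zeta).$$
Lemma \ref{harm}(c) gives $|\int\zeta\cN|\le K$. The function $\zeta S_\zeta-S$ has no term linear in $\zeta$, so \eqref{cubic} applies to it. The last two integrals contribute $O(\Gamma E_+)$ by \eqref{rel}, \eqref{F} and Lemma \ref{harm}(b), since $\zeta$ and $F_1$ have mean zero. Hence
\begin{equation}\label{e2}
\frac d{dt}\int\zeta\psi\le3K-\int\zeta^2+C\delta E_+=5K-2E+C\delta E_+ .
\end{equation}

Now consider
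$$\mathcal L=H-P_W+a\lambda\int\zeta\psi+A^2 .$$
The term $\int W\zeta\psi_x$ cancels in $H-P_W$, and $|\int\zeta\psi|\lesssim E$ by Lemma \ref{harm}(b). So $\mathcal L=(1+O(\delta))E_+$. By \eqref{e1} and \eqref{e2},
$$\frac{d\mathcal L}{dt}\le(1-2a)\lambda E+C\delta\lambda E_+\le(1-a)\lambda\mathcal L .$$
Finally $E(0)\lesssim A^2$, by \eqref{data} and $Z(0)=0$.
\end{proof}

\section{Steepening and instability of still water}

We first prove the result for a deep layer.

\begin{theorem}\label{deep}
Let $h$ be large enough. Suppose that \eqref{WW} has a smooth solution on $[0,t_2]$ with the data \eqref{data} and with $|\eta_x|\le\tan\beta$. Then $t_2<t_*$, and $|\eta|\lesssim\lambda$ on $[0,t_2]$.
\end{theorem}

\begin{proof}
The last two conditions in \eqref{boot} hold strictly at $t=0$. Suppose that they hold on $[0,t_1]$, with $t_1\le\min(t_2,t_*)$. Lemma \ref{vortex} improves the condition on the support. Lemma \ref{energy} gives $E\lesssim A^{2a}\le\lambda^4$, so by Lemma \ref{pseudo}
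$$\|\eta\|_{L^2}+\|\nabla\varphi\|_{L^2}\lesssim\lambda^2+\delta^{1/2}\lambda^{3/2},$$
which improves the other condition. By continuity, \eqref{boot} holds on all of $[0,\min(t_2,t_*)]$, and $|\eta|\lesssim\lambda$ there.

Suppose that $t_2\ge t_*$, and take $t_1=t_*$. Let $m$ solve
$$m_t+Wm_x-W_xm=0,\qquad m(x,t_*)=1 .$$
With $D_t=\partial_t+W\partial_x$ we have
$$D_tm=W_xm,\qquad D_tm_x=W_{xx}m,\qquad D_tm_{xx}=-W_xm_{xx}+W_{xx}m_x+W_{xxx}m .$$
By \eqref{coef}, $|W_x|\le(1+C\delta)\lambda$, and $\delta\lambda t_*\le1$. Integrating these three equations backwards from $t_*$, one after the other, we find that $m>0$ and
\begin{equation}\label{mbound}
\|m(t)\|_{C^1}+\|m_t(t)\|_{L^\infty}\lesssim e^{\lambda(t_*-t)},\qquad\|m(t)\|_{C^2}\lesssim h\,e^{\lambda(t_*-t)} .
\end{equation}
A trajectory $X'=W(X,t)=-\lambda\sin X+O(\delta\lambda)$ with $|X(0)|\le1$ satisfies $|X(t)|\lesssim e^{-\lambda t/2}+\delta$. Thus, for $|x|\le1$,
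$$m(x,0)=\exp\Big(-\int_0^{t_*}W_x(X(t),t)\,dt\Big)\gtrsim e^{\lambda t_*}=A^{-2}.$$
At $t=0$, \eqref{data} gives
$$\zeta\psi_x-\frac{\omega_0}2\zeta^2=A^2\sqrt N\,\big(\cos^2Nx+O(\lambda)\big).$$
Since $0<m(x,0)\lesssim A^{-2}$ everywhere, we conclude that $P_m(0)\gtrsim\sqrt N\ge\lambda^{-2}$.

For this $m$, the first term in Lemma \ref{momentum} vanishes. By Lemma \ref{harm}(c), \eqref{mbound} and Lemma \ref{energy},
$$|P_m(t_*)-P_m(0)|\lesssim h\int_0^{t_*}e^{\lambda(t_*-t)}A^2e^{(1-a)\lambda t}\,dt\lesssim\frac h\lambda .$$
So $P_m(t_*)\gtrsim\lambda^{-2}$. But $m(\cdot,t_*)=1$, and Lemma \ref{harm}(b) gives $|P_m(t_*)|\lesssim\sqrt E+E\l.\lesssim1$. This is a contradiction.
\end{proof}

To change the depth we need uniqueness, and therefore the Taylor condition. The next lemma shows that this condition holds as long as the waves are not steep.

\begin{lemma}\label{taylor}
Consider a smooth solution of \eqref{WW}, in any depth $h$. The Taylor condition holds at every time at which $|\eta_x|\le\tan\beta$ and $\|\omega\|_{L^\infty}^2(h+\|\eta\|_{L^\infty})\le\frac12$.
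\end{lemma}

\begin{proof}
We have $\Delta p=\omega^2-|\nabla u|^2\le\omega^2/2$, and $\partial_yp=-1$ on the bottom. Extend the solution periodically to $x\in\R$, fix a point $(x_0,y_0)$ of the surface, and set
$$v=(y-y_0)^2-\tfrac13(x-x_0)^2+\tau\big(y_0+\eta_x(x_0)(x-x_0)-y\big),\qquad\mu=\frac1{3(h+\|\eta\|_{L^\infty})}.$$
Since $\tan^2\beta<\frac13$, for small $\tau>0$ we have $v\le0$ on the surface. The function $p-\mu v$ is then non-negative on the surface. It is also superharmonic, tends to $+\infty$ as $|x|\to\infty$ and, for small $\tau$, has negative $y$-derivative on the bottom. By the minimum principle it is non-negative everywhere. Since it vanishes at $(x_0,y_0)$, we get $\partial_yp(x_0,y_0)\le-\mu\tau<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Call the given depth $h_0$. Fix $\ell\ge200$ so large that $\ell+1<(1+\kappa)(\ell-8s-18)$. Let $k$ be the least positive integer such that $h=kh_0$ satisfies $\delta^{\ell-8s-18}\le\epsilon$. The change of variables
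$$\eta^0(x,t)=k^{-1}\eta(kx,\sqrt k\,t),\qquad u^0(z,t)=k^{-1/2}u(kz,\sqrt k\,t),\qquad p^0(z,t)=k^{-1}p(kz,\sqrt k\,t)$$
preserves slopes. It identifies the solutions in depth $h$ with the $\frac{2\pi}k$-periodic solutions in depth $h_0$. We take as initial conditions the image of \eqref{data}. By \eqref{size}, their $C^s$ norm is $O(k^s\delta^{\ell-8s-17})$, which is at most $\epsilon$ when $\epsilon$ is small.

The initial Taylor condition follows from the proof of Lemma \ref{taylor}, which uses only the elliptic problem for $p$. Any smooth solution with these data and with slope at most $\tan\beta$ has $\|\omega^0\|_{L^\infty}\le2\epsilon$ and $\|\eta^0\|_{L^\infty}\le\pi$. By Lemma \ref{taylor} it satisfies the Taylor condition. It is therefore unique, and in particular $\frac{2\pi}k$-periodic.

Let $t_0>0$ be the supremum of the times $t$ such that there is a smooth solution on $[0,t]$ with $|\eta^0_x|<\tan\beta$. Theorem \ref{deep} gives $\|\eta^0\|_{L^\infty}\le C\lambda\le\epsilon$ on $[0,t_0)$. It also gives, by the minimality of $k$,
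$$t_0\le t_*\le\delta^{-\ell-1}\le C\epsilon^{-(\ell+1)/(\ell-8s-18)}\le\epsilon^{-1-\kappa}.$$
Suppose that the solution extends smoothly to $[0,t_0]$ with $\|\eta^0_x(t_0)\|_{L^\infty}<\tan\beta$. Then the Taylor condition holds at $t_0$, and local existence continues the solution past $t_0$ with the same strict bound. This contradicts the definition of $t_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
We may assume that $\epsilon$ is small. Take the data of Theorem \ref{main} with $\frac12<\tan\beta<\frac1{\sqrt3}$. A global smooth solution with $|\eta_x|\le\frac12$ would satisfy the Taylor condition, by Lemma \ref{taylor}. It would then coincide on $[0,t_0)$ with the solution of Theorem \ref{main}, and it would violate both alternatives.
\end{proof}

\end{document}
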